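\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{re}[teo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ov}{\overline}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Structure of attractors for thin convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract:}
We determine the equilibria, their Morse indices and the heteroclinic connections of the Neumann problem for $u_t-\Delta u=\lambda(u-u^3)$ in every convex domain of $\R^d$ of thickness $\eps$, for all $\lambda\le c_d\,\eps^{-2}$. They are those of the one dimensional Chafee--Infante problem. The constant depends only on the dimension and the range has optimal order. Without convexity the result fails already for $\lambda$ of order $|\log\eps|^2$. The main tool is a lower bound for the Morse index by the lap number, valid for any nonlinearity.\par}

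\section{Introduction}

This paper is concerned with the global attractor of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t-\Delta u=\lambda f(u)&\text{in }\Omega,\\
\partial u/\partial\nu=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where the bounded domain $\Omega\subset\R^d$ lies within distance $\eps$ of a line and $f$ is bistable. The model case is $f(u)=u-u^3$. If $g(x)$ is the measure of the cross section of $\Omega$, the associated one dimensional problem is
\begin{equation}\label{limit}
\left\{\begin{array}{ll}
u_t-\frac1g(gu_x)_x=\lambda f(u)&\text{in }(0,L),\\
gu_x=0&\text{at }x=0,L.
\end{array}\right.
\end{equation}
For constant $g$ this is the problem of Chafee and Infante \cite{CI}. A pair of equilibria leaves the origin each time $\lambda$ crosses an eigenvalue, and there are no other bifurcations. Each equilibrium connects exactly to those of smaller Morse index \cite{He2}.

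The comparison of \eqref{eq} with \eqref{limit} goes back to Hale and Raugel \cite{HR}. They proved that the flows on the two attractors are equivalent for small $\eps$ when the limit equilibria are hyperbolic. Under the same hypothesis, Arrieta and Santamar\'ia \cite{AS} bounded the distance of the attractors by $C\eps|\log\eps|$ in the rescaled $H^1$ norm. More singular shapes are treated in \cite{PR,TLP}. In all these works the shape and the nonlinearity are fixed before $\eps$ tends to zero, so they do not say how thin the domain has to be.

One would expect $\Omega$ to count as thin once $\eps$ is small compared with the width $\lambda^{-1/2}$ of a transition layer. A perturbation argument falls far short of this. For constant $g$, the equilibria of \eqref{limit} have eigenvalues of size $e^{-c\sqrt\lambda}$ \cite{CP,FH}, and an error of order $\eps$ is negligible only for $\lambda\lesssim|\log\eps|^2$. This restriction cannot be removed in general. We give a smooth channel with constant $g$ that has a nonconstant local minimizer of the energy when $\lambda=C|\log\eps|^2$.

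We show that convex domains do have the expected behaviour. If $\Omega$ is convex and
$$\lambda\eps^2\le c_d,$$
then the equilibria, Morse indices and connections of \eqref{eq} are those of the Chafee--Infante problem (Theorem \ref{main}). Hyperbolicity is part of the conclusion. Nothing is assumed about the length, the shape or the smoothness of $\Omega$, and the number of equilibria can be as large as $cL/\eps$.

In one dimension, it is classical to compute the Morse index by comparing the linearized equation with the equations for $u$ and $u_x$, see \cite[Section 5.3]{He1}. The effect of variable coefficients is studied in \cite{Ya,HRo}, and secondary bifurcations in a limit problem for dumbbells in \cite{Ka}. In a convex domain, Casten and Holland \cite{CH} and Matano \cite{Ma1} used $\nabla u$ to find one unstable direction. Further ones are known for symmetric solutions \cite{Sy}. We find one unstable direction for each lap of $u$ (Theorem \ref{index}).

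Since the eigenvalues involved can be exponentially small, no error of size $\eps^N$ can be tolerated. We differentiate $u$ along a slowly turning axis adapted to the solution. The inequality of \cite{CH,Ma1} then contains a favourable term, which measures how far $\nabla u$ is from being parallel to that axis. Using the Brunn--Minkowski and Pr\'ekopa theorems, we bound the errors by a small multiple of this term, however small the term itself may be.

We do not prove transversality of the invariant manifolds in this range of $\lambda$. Thus we determine the connection graph, but we claim neither a conjugacy of the flows nor an estimate for the distance of the attractors.

The paper is organized as follows.

Section \ref{setting} states the results and proves a lemma on averages over the sections.

Section \ref{previous} collects the known facts on convex domains that we need.

Section \ref{elliptic} shows that solutions of the elliptic problems are controlled by two averages, and deduces an oscillation theorem.

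Section \ref{linearized} proves the lower bound for the Morse index.

Section \ref{structure} proves the main theorem.

Appendix \ref{appA} contains the construction of the local axis, and Appendix \ref{appB} the example without convexity.

\section{Setting of the problem and main results}\label{setting}

Let $d\ge2$. An \emph{$\eps$-thin convex domain} is a bounded, open, convex set that can be written, in suitable orthonormal coordinates $z=(x,y)\in\R\times\R^{d-1}$, as
$$\Omega=\{(x,y):0<x<L,\ y\in\Gamma_x\},\qquad \emptyset\ne\Gamma_x\subset B(0,\eps).$$
The sections may be arbitrarily flat, and they may shrink to a point at the ends.

All equations are understood weakly, with Neumann conditions. For $q\in L^\infty(\Omega)$, let $\sigma_0(q)<\sigma_1(q)\le\dots$ be the eigenvalues of $-\Delta-q$, and put $\mu_k=\sigma_k(0)$. The Morse index $i(u)$ of an equilibrium is the number of negative eigenvalues of its linearization. The equilibrium is hyperbolic if zero is not an eigenvalue.

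In \eqref{eq} we take $\lambda>0$ and $f\in C^2(\R)$ such that, for some $s_-<0<s_+$,
\begin{equation}\label{F}
f(s_-)=f(0)=f(s_+)=0,\qquad f'(0)=1,\qquad f'(s)<\frac{f(s)}s\quad(s\ne0).
\end{equation}
Then $f(s)/s$ strictly decreases as $s$ moves away from $0$. By comparison, bounded equilibria and the attractor take values in $[s_-,s_+]$. We put $K=\max_{[s_-,s_+]}|f'|\ge1$. To define the semiflow we replace $f$ outside this interval by its tangent lines at $s_\pm$. This gives a $C^1$ gradient system on $H^1(\Omega)$ with the same attractor.

\begin{teo}\label{main}
There is $c_d>0$, depending only on $d$, with the following property. Let $\Omega$ be an $\eps$-thin convex domain, let $f$ satisfy \eqref{F}, and assume $K\lambda\eps^2\le c_d$. Define $n\ge1$ by $\mu_{n-1}<\lambda\le\mu_n$.
\begin{itemize}
\item[(i)] Problem \eqref{eq} has exactly $2n+1$ equilibria, namely $0$ and $u_k^\pm$ for $0\le k<n$. Each $u_k^\pm$ is hyperbolic, has Morse index $k$ and has exactly $k+1$ nodal domains. The pair $u_k^\pm$ lies on two curves that bifurcate from $0$ at $\lambda=\mu_k$.
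\item[(ii)] Suppose also that $f$ is odd. Then $0$ connects to every $u_j^\pm$, and each of $u_k^+,u_k^-$ connects to each of $u_j^+,u_j^-$ for $j<k$. No other ordered pair of equilibria is joined by a nonconstant orbit.
\end{itemize}
\end{teo}

The central step holds for any nonlinearity. Define the \emph{lap number} of a solution by
$$\ell(u)=1+\#\Big\{x\in(0,L):\int_{\Gamma_x}u_x\,dy=0\Big\}.$$
For a one dimensional equilibrium this is the number of intervals of monotonicity, as in \cite{Ma2}.

\begin{teo}\label{index}
Let $\Omega$ be an $\eps$-thin convex domain and $f\in C^1(\R)$. Let $u$ be a bounded nonconstant solution of $-\Delta u=f(u)$ with $\eps^2\sup_\Omega|f'(u)|\le c_d$. Then
$$i(u)\ge\ell(u).$$
\end{teo}

These results cannot be deduced from \eqref{limit} alone.

\begin{prop}\label{example}
Let $f(u)=u-u^3$. There are a smooth function $\kappa$ and a constant $C$ with the following property. For small $\eps$ and $C|\log\eps|^2\le\lambda\le\eps^{-2}$, problem \eqref{eq} in
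$$Q_\eps=\{(x,\eps(\kappa(x)+t)):|x|<1,\ 0<t<1\}$$
has a nonconstant equilibrium of Morse index $0$.
\end{prop}

The sections of $Q_\eps$ have constant length, so its limit problem is exactly that of Chafee and Infante.

\medskip

We now fix the notation for the proofs. The letters $C,c$ and the symbol $O(\cdot)$ refer to positive constants that depend only on $d$. We take $\delta>0$ small, depending only on $d$, and set $c_d=\delta^4$. After a dilation by $\delta/\eps$, \emph{the domain is $\delta$-thin and the derivative of the nonlinearity is bounded by $\delta^2$}. We use this normalization from now on.

Let $g(x)=|\Gamma_x|$, $H=g'/g$ and $\rho(x)=\min\{x,L-x\}$. Put
$$\ov w(x)=\frac1{g(x)}\int_{\Gamma_x}w\,dy,\qquad |w|_x=\big(\ov{|w|^2}(x)\big)^{1/2},\qquad \bb(x)=\ov y(x),$$
so that $\bb$ is the curve of centroids. Let $S(x)=\{(x',y)\in\Omega:|x'-x|<1\}$.

\begin{lem}\label{geo}
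(i) $H$ is nonincreasing and $-\frac{d-1}{L-x}\le H(x)\le\frac{d-1}x$. If $G(x)=\int_0^xg$ or $G(x)=\int_L^xg$, then $HG/g\le1-1/d$.

\noindent(ii) If $w\in H^1(\Omega)$, then $\ov w\in H^1_{loc}(0,L)$ and, for almost every $x$,
$$|w-\ov w|_x\le\delta|\nabla_yw|_x,\qquad |\ov w\,'-\ov{w_x}|\le\frac{C\delta}{\rho(x)}|\nabla_yw|_x.$$

\noindent(iii) For almost all $x_1,x_2\in[1,L-1]$ with $|x_1-x_2|\le12$,
$$|\bb'(x_1)-\bb'(x_2)|\le C\delta\,|H(x_1)-H(x_2)|.$$
\end{lem}

\begin{proof}
(i) By the Brunn--Minkowski inequality, $g^{1/(d-1)}$ and $|G|^{1/d}$ are concave.

(ii) The first bound is the Poincar\'e inequality in the convex set $\Gamma_x$, whose constant is at most $\operatorname{diam}\Gamma_x/\pi$ \cite{PW,Be}. For the second we may take $w$ smooth. Write the outward normal of $\Omega$ as a positive multiple of $(-V,\mathbf n)$, with $|\mathbf n|=1$. The divergence theorem gives $(g\ov w)'=g\ov{w_x}+\int_{\partial\Gamma_x}wV$, and therefore
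$$g(\ov w\,'-\ov{w_x})=\int_{\partial\Gamma_x}(w-\ov w)V.$$
Take points $(0,y_0)$ and $(L,y_L)$ in the closure of $\Omega$. Convexity gives
$$\frac{y_L-y}{L-x}\cdot\mathbf n\le V\le\frac{y-y_0}x\cdot\mathbf n\qquad\text{on }\partial\Gamma_x.$$
Multiply by $\phi\ge0$ and apply the divergence theorem in $\Gamma_x$. We get $|\int_{\partial\Gamma_x}\phi V|\le C\rho^{-1}\int_{\Gamma_x}(\phi+\delta|\nabla_y\phi|)$. Now take $\phi=(w-\ov w)^\pm$ and use the first bound.

(iii) By (ii), $|\bb'|\le C\delta/\rho$. Let $x_1<x_2$ and let $e\in\R^{d-1}$ be a unit vector. For $C_0$ large, the affine function
$$A(x,y)=C_0\delta+e\cdot\big(y-\bb(x_1)-(x-x_1)\bb'(x_1)\big)$$
lies in $(0,2C_0\delta)$ on the part of $\Omega$ where $|x-x_1|<13$. By Pr\'ekopa's theorem \cite{Pr}, the marginal $g\ov A$ is log-concave there. Hence $H+\ov A\,'/\ov A$ is nonincreasing. Since $\ov A\,'=e\cdot(\bb'-\bb'(x_1))$, we obtain
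$$e\cdot(\bb'(x_2)-\bb'(x_1))\le2C_0\delta\,(H(x_1)-H(x_2)).\qedhere$$
\end{proof}

For $L\ge4$, part (i) and homotheties centred at points of $\Omega$ give
\begin{equation}\label{vol}
\begin{aligned}
&g(t)\le C|S(t)|\le C(1+|t-x|)^d|S(x)|&&\text{for all }t,x,\\
&g(t)\le(1+|t-x|)^{d-1}g(x)&&\text{if }\rho(x)\ge1,\\
&g(t)\le2^{d-1}g(x)&&\text{if $t$ is between $x$ and the nearer end.}
\end{aligned}
\end{equation}
In particular, $g(x)$ and $|S(x)|$ are comparable when $\rho(x)\ge1$.

\section{Some previous results on convex domains}\label{previous}

We need estimates whose constants do not depend on the shape of $\Omega$. The closure of a convex domain is an $RCD(0,d)$ space whose Laplacian is the Neumann Laplacian. The gradient estimate for the Poisson equation in such spaces, combined with the Poincar\'e inequality, reads as follows.

\begin{teo}[{\cite[Theorem 3.1]{Ji}}]\label{grad}
If $w\in H^1(\Omega)$ and $-\Delta w=F\in L^\infty(\Omega)$, then $w$ is Lipschitz. For $z\in\Omega$ and $B_r=\Omega\cap B(z,r)$,
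$$\|\nabla w\|_{L^\infty(B_{1/2})}\le C|B_1|^{-1/2}\|\nabla w\|_{L^2(B_1)}+C\|F\|_{L^\infty(B_1)}.$$
\end{teo}

Note that $B_1\subset S(x)$ and $|B_1|\ge2^{-d}|S(x)|$ when $z=(x,y)$.

The function $w$ also belongs to $H^2(\Omega)$, and for every Lipschitz $\eta$,
\begin{equation}\label{gaffney}
\int_\Omega|\nabla(\eta\nabla w)|^2\le\int_\Omega\big(\dv(\eta\nabla w)\big)^2+|\nabla\eta|^2|\nabla w|^2-(\nabla\eta\cdot\nabla w)^2.
\end{equation}
In a smooth convex domain this is \cite[Theorem 3.1.1.1]{Gr}, applied to the tangent field $\eta\nabla w$. The general case follows by the approximation used in the proof of \cite[Theorem 3.2.1.3]{Gr}.

Finally, each $\mu_k$ is continuous under Hausdorff convergence of convex domains \cite[Section 2.3]{Ht}, and for $k\ge1$,
\begin{equation}\label{mu}
\frac{\pi^2}{(L/k)^2+4\delta^2}\le\mu_k\le\frac{Ck^2}{L^2}.
\end{equation}
For the lower bound, cut $\Omega$ into $k$ slabs of equal length and use \cite{PW,Be} in each. For the upper bound, use test functions of $x$ supported in $[L/4,3L/4]$, where $g$ varies by a bounded factor. In particular, $\mu_k\le\delta^2$ implies $L\ge k/\delta$.

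\section{Estimates of the elliptic part}\label{elliptic}

Let $w$ be a bounded solution of $-\Delta w=F\in L^\infty(\Omega)$. We treat two situations together:
\begin{itemize}
\item[(L)] $|F|\le\delta|w|$. In this case we set $h=w$.
\item[(N)] $F$ is Lipschitz and $|\nabla F|\le\delta|\nabla w|$. In this case we set $h=F$.
\end{itemize}
Let $\ii$ be the unit vector of the $x$ axis, and put
$$P=\ov{w_x},\qquad R=\nabla w-P\ii,\qquad m=|\ov h|+|P|.$$
Testing the equation with functions of $x$ gives
\begin{equation}\label{flux}
g(x)P(x)=-\int_0^xg\ov F=\int_x^Lg\ov F.
\end{equation}
By \eqref{vol}, it follows that
\begin{equation}\label{end}
|P(x)|\le C\rho(x)\|F\|_{L^\infty(S(x))}\qquad\text{if }\rho(x)\le1.
\end{equation}
The next estimates are relative to $m$, so they remain useful where $m$ is exponentially small.

\begin{prop}\label{control}
Let $L\ge1/\delta$ and assume (L) or (N). For every $x_0\in(0,L)$,
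\begin{gather}
|h|+|\nabla w|\le Ce^{|x-x_0|}m(x_0)\quad\text{in }\Omega,\label{c1}\\
\|R\|_{L^2(S(x_0))}\le C\delta\,m(x_0)|S(x_0)|^{1/2}.\label{c2}
\end{gather}
\end{prop}

\begin{proof}
Write $s=|x-x_0|$ and $N=\operatorname{ess\,sup}_\Omega e^{-s}(|h|+|\nabla w|)<\infty$. By \eqref{end}, $|F|+|P|/\rho\le CNe^s$. Consider
$$I(x)=\int_{\Gamma_x}w_x(w-\ov w)\,dy=\int_{\Omega\cap\{x'<x\}}(|\nabla w|^2-Fw)-\ov w\,gP.$$
This function tends to zero at both ends. Lemma \ref{geo}(ii) gives $|I|\le\delta g|R|_x^2$ and
$$I'=g\Big(|R|_x^2-\ov{F(w-\ov w)}-P(\ov w\,'-P)\Big)\ge\tfrac12g|R|_x^2-C\delta^2N^2e^{2s}g.$$
Evaluate at $t$, multiply by $e^{-4|t-x|}$ and integrate by parts in $t$. The term containing $I$ is absorbed for small $\delta$. With \eqref{vol} we get
\begin{equation}\label{RN}
\|R\|_{L^2(S(x))}\le C\delta Ne^s|S(x)|^{1/2}.
\end{equation}

Next, $|F|\le m(x_0)+C\delta Ne^s$. This is immediate in case (L). In case (N) it follows by integrating $\nabla F$ along segments that start on the section at $x_0$. If $\rho(x)\ge1$, integrate $(gP)'=-g\ov F$ from $x_0$ to $x$ and use \eqref{vol}. If $\rho(x)\le1$, use \eqref{end}. In both cases,
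$$|P(x)|\le C(1+s)^dm(x_0)+C\delta Ne^s.$$
By Theorem \ref{grad} and \eqref{RN}, $|\nabla w|$ satisfies a bound of the same form. Since $|\nabla h|\le|\nabla w|$, one more integration yields
$$|h|+|\nabla w|\le C(1+s)^{d+1}m(x_0)+C\delta Ne^s.$$
Thus $N\le Cm(x_0)+C\delta N$. This proves \eqref{c1}, and \eqref{c2} follows from \eqref{RN}.
\end{proof}

We deduce the form of Sturm's theorem that we shall need. For related results on the Laplacian in thin convex domains, see \cite{Je,Hu}.

\begin{prop}\label{sturm}
Let $|q|\le\delta^2$ and let $v\ne0$ solve $-\Delta v=qv$. Then $\sigma_k(q)=0$ for exactly one $k$. Moreover, $v$ has exactly $k+1$ nodal domains and $\ell(v)\ge k$.
\end{prop}

\begin{proof}
If $\sigma_0(q)=0$ this is standard. Otherwise $\sigma_k(q)=0$ for some $k\ge1$. Then $\mu_k\le\delta^2$, so $L\ge k/\delta$.

Consider first any potential bounded by $\delta$, in any $\delta$-thin convex domain of length $L$. A solution $v\neq0$ is bounded and satisfies (L). By \eqref{c1}, $m>0$ on $(0,L)$. By \eqref{end} and \eqref{c1}, $|P|\le C\delta m$ at $x=1$ and at $x=L-1$. In particular $\ov v(1)\ne0$, so the space of solutions has dimension one.

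The curve $(\ov v,-P)$ avoids the origin. Its argument changes on $[1,L-1]$ by $\pi\zeta+O(\delta)$, for an integer $\zeta$. This integer is constant along continuous deformations of the potential and of the domain that keep $\sigma_k=0$. Indeed, the solutions with $\ov v(1)=1$ are uniformly bounded and uniformly Lipschitz by \eqref{c1}. By compactness and uniqueness they vary continuously, and \eqref{flux} gives the continuity of $P$.

We use two deformations. The potentials $(1-t)q+\sigma_k((1-t)q)$, $0\le t\le1$, are bounded by $2\delta^2$ and join $q$ to the constant $\mu_k$. Then we take
$$\Omega_t=(1-t)\Omega+t\big((0,L)\times B(0,\delta)\big)$$
with potential $\mu_k(\Omega_t)$, which is at most $C\delta^2\le\delta$ by \eqref{mu}. In the final cylinder the eigenfunction is $\cos(k\pi x/L)$. Hence $\zeta=k$.

Return to the original $v$. There are points $1=t_0<t_1<\dots<t_k=L-1$ at which $\ov v$ alternates in sign, with $P(t_j)=0$ for $0<j<k$. Thus $\ell(v)\ge k$. On each of these sections, $|v-\ov v|\le C\delta m<|\ov v|$. The sections disconnect $\Omega$, so $v$ has at least $k+1$ nodal domains. Courant's theorem gives at most $k+1$.
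\end{proof}

\section{Analysis of the linearized problem}\label{linearized}

In this section $u$ is as in Theorem \ref{index}, so that $|f'(u)|\le\delta^2$. Testing the equation with $u$ minus its mean over $\Omega$ shows that $\mu_1\le\delta^2$. Hence $L\ge1/\delta$. Proposition \ref{control} applies in case (N), with
$$F=f(u),\qquad X=\nabla u,\qquad P=\ov{u_x},\qquad m=|\ov F|+|P|>0.$$
Let
$$\Q(\phi,\psi)=\int_\Omega\nabla\phi\cdot\nabla\psi-f'(u)\phi\psi,\qquad \Q(\phi)=\Q(\phi,\phi).$$
For vector fields we sum over the components. Combining \eqref{gaffney} with the equation tested by $\eta^2F$ gives
\begin{equation}\label{CHM}
\Q(\eta X)\le\int_\Omega|\nabla\eta|^2|X|^2.
\end{equation}
For $\eta=1$ this is the inequality of \cite{CH,Ma1}.

For an integer $0\le p\le\lceil L\rceil$, let $\|\cdot\|_{p,r}$ be the norm of $L^2(\Omega\cap\{|x-p|<r\})$. Let $M_p$ be the value of $m(x)|S(x)|^{1/2}$ at the point of $[1,L-1]$ nearest to $p$. By \eqref{vol} and \eqref{c1}, $M_p$ and $M_{p+1}$ are comparable.

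\begin{lem}\label{local}
(i) We have $\|X\|_{p,10}+\|\nabla X\|_{p,10}\le CM_p$ and $\|X-P\ii\|_{p,10}\le C\delta M_p$. Also $\int_JgP^2\ge cM_p^2$ for every unit interval $J\subset[1,L-1]\cap[p-10,p+10]$.

\noindent(ii) The zeros of $P$ and the two ends form a finite sequence $0=x_0<\dots<x_\ell=L$, with $\ell=\ell(u)$ and $x_{j+1}-x_j\ge\log(1/\delta)$. There are numbers $F_j\ne0$ such that, for $|x-x_j|<\log(1/\delta)$,
\begin{equation}\label{turn}
F=F_j(1+O(\delta)),\qquad gP=-F_j(1+O(\delta))\,G_j,\qquad G_j(x)=\int_{x_j}^xg.
\end{equation}
With $V_j=|S(x_j)|$, the numbers $F_j^2V_j$ and $M_p^2$ are comparable when $|p-x_j|\le13$.
\end{lem}

\begin{proof}
(i) The upper bounds follow from Proposition \ref{control} and from \eqref{CHM} with a cutoff function. Let $m_J=\sup_Jm$. On $J$, $\ov F$ oscillates by at most $C\delta m_J$. Testing $(gP)'=-g\ov F$ with a bump function gives $\sup_J|\ov F|\le C\int_J|P|+C\delta m_J$. Since $m_J\le C\int_Jm$, we conclude that $m_J\le C\int_J|P|$.

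(ii) Let $x_j$ be a zero of $P$ or an end. Let $F_j$ be the value of $F$ at a point of the closure of $\Omega$ with first coordinate $x_j$. By \eqref{c1}, $m$ is comparable to $|F_j|$ near $x_j$, and
$$|F-F_j|\le C\delta^2e^{|x-x_j|}|F_j|.$$
Together with \eqref{flux} this gives \eqref{turn}. By \eqref{turn}, $gP$ has no other zero at distance less than $\log(1/\delta)$ from $x_j$.
\end{proof}

The direction $\ii$ is not accurate enough for our purposes, and we replace it locally by a better one. Call $p$ \emph{interior} if $12\le p\le L-12$.

\begin{prop}\label{axis}
For each interior $p$ there is a unit vector $a_p$, with $|a_p-\ii|\le C\delta$, such that
$$Y_p=X\cdot a_p,\qquad Z_p=X-Y_pa_p,\qquad \gamma_p=\|\nabla Z_p\|_{p,10}$$
satisfy
\begin{equation}\label{ax1}
\|Z_p\|_{p,4}\le C\delta\gamma_p.
\end{equation}
Moreover, if $\xi_p(z)=a_p\cdot(z-p\ii)$ and $\chi\in C_c^1(-3,3)$, then
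\begin{equation}\label{ax2}
|\Q(Y_p,\chi\circ\xi_p)|\le C\gamma_p|S(p)|^{1/2}\|\chi\|_{C^1}.
\end{equation}
\end{prop}

The proof is given in Appendix \ref{appA}. What matters is that both bounds are proportional to $\gamma_p$, with no remainder of the form $\delta^NM_p$.

\begin{proof}[Proof of Theorem \ref{index}]
We construct a space of dimension $\ell$ on which $\Q$ is negative definite.

\medskip\noindent\emph{Step 1: a global axis.}
If $p$ is not interior, put $a_p=\ii$ and $\gamma_p=M_p$, and define $Y_p,Z_p$ as before. By Lemma \ref{local}(i), estimate \eqref{ax1} and the bounds $\|\nabla Z_p\|_{p,10}\le C\gamma_p\le CM_p$ hold for all $p$.

In the identity $Y_pa_p-Y_{p+1}a_{p+1}=Z_{p+1}-Z_p$, take the component orthogonal to $a_{p+1}$. Since $\|Y_p\|_{p,3}\ge cM_p$, we get
$$|a_p-a_{p+1}|\,M_p\le C\delta(\gamma_p+\gamma_{p+1}).$$
Let $a(x)$ interpolate the vectors $a_p$ along geodesics of the unit sphere. Put
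$$Y=X\cdot a,\qquad Z=X-Ya,\qquad \hat\gamma_p=\max_{|p'-p|\le10}\gamma_{p'}.$$
On the slab $|x-p|<10$ we then have
\begin{equation}\label{glue}
M_p\sup\big(|a-a_p|+|a'|\big)+\|Y-Y_p\|_{H^1}+\|Z-Z_p\|_{H^1}\le C\delta\hat\gamma_p.
\end{equation}
In particular, $\|Z\|_{p,4}\le C\delta\hat\gamma_p$ and $\|\nabla Z\|_{p,10}\le C\hat\gamma_p$.

\medskip\noindent\emph{Step 2: one coefficient for each lap.}
Let $\alpha\in\R^\ell$. Put $\alpha_0=\alpha_{\ell+1}=0$ and $\beta_j=\alpha_{j+1}-\alpha_j$ for $0\le j\le\ell$. The \emph{ramps} are the intervals $[x_j,x_j+\sqrt\delta]$ for $j<\ell$, and $[L-\sqrt\delta,L]$. Let $\eta(x)$ be continuous, zero outside $(0,L)$, affine on each ramp, and equal to $\alpha_j$ on the rest of $(x_{j-1},x_j)$. Define
$$\D=\sum_{j=0}^\ell\beta_j^2F_j^2V_j,\qquad \G=\int_\Omega\eta^2|\nabla Z|^2.$$
Note that $\D>0$ when $\alpha\ne0$.

Let $\eta_p^-$ and $\eta_p^+$ be the minimum and the maximum of $|\eta|$ on $[p-12,p+12]$, and put
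$$\Sigma^-=\sum_p(\eta_p^-\gamma_p)^2,\qquad \Sigma^+=\sum_p(\eta_p^+\hat\gamma_p)^2.$$
The difference $\eta_p^+-\eta_p^-$ vanishes unless $|p-x_j|\le13$ for some $j$, and then it is at most $|\beta_j|$. Also $\eta_p^-\le\eta_{p'}^+$ for $|p-p'|\le10$. Since $\hat\gamma_p\le CM_p$, it follows that
$$\Sigma^+\le2\sum_p(\eta_p^-\hat\gamma_p)^2+C\D\le C\sum_p(\eta_p^+\gamma_p)^2+C\D\le C(\Sigma^-+\D).$$
If $p$ is not interior, then $\eta_p^-=0$. If it is, \eqref{glue} gives $\gamma_p\le\|\nabla Z\|_{p,10}+C\delta\hat\gamma_p$. Hence $\Sigma^-\le C\G+C\delta^2\Sigma^+$. Combining the two inequalities,
\begin{equation}\label{sums}
\Sigma^-\le C(\G+\delta^2\D),\qquad \Sigma^+\le C(\G+\D).
\end{equation}

\medskip\noindent\emph{Step 3: the function $\eta Y$.}
Differentiating $X=Ya+Z$ and using $a\cdot Z=0$, we find
$$\Q(\eta X)=\Q(\eta Y)+\Q(\eta Z)+\int_\Omega\eta^2\big(Y^2|a'|^2+2Y\,a'\cdot Z_x-2Y_x\,a'\cdot Z\big).$$
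By Step 1, the two mixed terms and $\int\eta^2f'(u)|Z|^2$ are bounded in absolute value by $C\delta\Sigma^+$. Moreover $|\nabla(\eta Z)|^2\ge\frac12\eta^2|\nabla Z|^2-\eta'^2|Z|^2$. Thus \eqref{CHM} implies
$$\Q(\eta Y)\le2\int_\Omega\eta'^2|X|^2-\tfrac12\G+C\delta\Sigma^+.$$
On the $j$-th ramp, $\eta'^2=\beta_j^2/\delta$, and $|P|\le C\sqrt\delta\,|F_j|$ by \eqref{turn}. By Lemma \ref{local}(i), the integral of $|X|^2$ over that part of $\Omega$ is at most $C(\delta^{3/2}+\delta^2)F_j^2V_j$. With \eqref{sums} we arrive at
\begin{equation}\label{first}
\Q(\eta Y)\le-\tfrac14\G+C\sqrt\delta\,\D.
\end{equation}

\medskip\noindent\emph{Step 4: a correction at the points $x_j$.}
Fix a smooth even function $\chi$ that equals $1$ on $[0,1]$, is nonincreasing on $[1,2]$, and vanishes on $[2,\infty)$. For $j=0$ and $j=\ell$, put $\chi_j=\chi(x-x_j)$ and $\eta_j^*=0$. For $0<j<\ell$, let $p$ be an integer nearest to $x_j$. It is interior by Lemma \ref{local}(ii). Put $\chi_j=\chi(\xi_p+p-x_j)$, and let $\eta_j^*$ be the value of least modulus of $\eta$ on $[p-12,p+12]$. By \eqref{ax2} and \eqref{glue},
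\begin{equation}\label{cross1}
|\eta_j^*\,\Q(Y,\chi_j)|\le C\eta_p^-(\gamma_p+\delta\hat\gamma_p)V_j^{1/2}.
\end{equation}

For every $j$, the function $\tilde\eta=\eta-\eta_j^*$ satisfies $|\tilde\eta|\le|\beta_j|$ on the support of $\chi_j$, and $\nabla\chi_j$ vanishes on the ramp. Near $x_j$, the difference $\chi_j-\chi(x-x_j)$ is $O(\delta)$ in $C^1$, and $Y-u_x$ is $O(\delta|F_j|V_j^{1/2})$ in $H^1$. Applying Lemma \ref{geo}(ii) to $u_x$, we get
$$\Q(\tilde\eta Y,\chi_j)=\int_0^LgP'\,\tilde\eta\,\chi'(x-x_j)\,dx+O(\delta|\beta_jF_j|V_j).$$
Where $\chi'(x-x_j)\ne0$, \eqref{turn} gives
$$P'=-\ov F-HP=-F_j\big(1-HG_j/g+O(\delta)\big).$$
If $j=0$ or $j=\ell$, then $-\tilde\eta\chi'=\beta_j|\chi'|$ on $(0,L)$, and $1-HG_j/g\ge1/d$ by Lemma \ref{geo}(i). If $0<j<\ell$, then $-\int\tilde\eta\chi'=\beta_j$, while $H$ and $g/g(x_j)-1$ are $O(1/\log(1/\delta))$ on the support. In all cases, for small $\delta$,
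\begin{equation}\label{cross2}
\beta_jF_j\,\Q(\tilde\eta Y,\chi_j)\ge c\,\beta_j^2F_j^2V_j.
\end{equation}

Let $\Theta=\sum_j\beta_jF_j\chi_j$. The supports are disjoint, so $\Q(\Theta)\le C\D$. From \eqref{sums}, \eqref{cross1}, \eqref{cross2} and the Cauchy--Schwarz inequality,
$$\Q(\eta Y,\Theta)\ge c\D-C\sqrt{\D\G}.$$
Together with \eqref{first}, this gives for $t>0$
\begin{align*}
\Q(\eta Y-t\Theta)&\le-\tfrac14\G+Ct\sqrt{\D\G}+\big(C\sqrt\delta-2ct+Ct^2\big)\D\\
&\le\big(C\sqrt\delta-2ct+C't^2\big)\D.
\end{align*}
Take $t=c/C'$ and then $\delta$ small. The right hand side is negative for every $\alpha\ne0$. Since $\eta Y-t\Theta$ depends linearly on $\alpha\in\R^\ell$, we obtain $i(u)\ge\ell$.
\end{proof}

\section{Structure of the attractor}\label{structure}

We return to \eqref{eq}, with the normalization $K\lambda\le\delta^2$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $u\ne0$ be an equilibrium. Put $q=\lambda f(u)/u$, with the value $\lambda$ where $u=0$. By Proposition \ref{sturm}, zero is a simple eigenvalue $\sigma_k(q)$, and $u$ has $k+1$ nodal domains. We call $k$ the \emph{type} of $u$.

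By \eqref{F}, $\lambda f'(u)\le q\le\lambda$, with strict inequalities where $u\ne0$. Eigenvalues are monotone in the potential, and the derivative of $\sigma_k$ at $q$ in the direction $\dot q$ is $-\int\dot q\,u^2/\int u^2$. Therefore
\begin{equation}\label{strict}
\mu_k-\lambda<0<\sigma_k(\lambda f'(u)).
\end{equation}
If $k\ge1$, Theorem \ref{index} and Proposition \ref{sturm} give $i(u)\ge\ell(u)\ge k$. So in all cases $u$ is hyperbolic, $i(u)=k$ and $k<n$.

Fix $k<n$ and let the parameter $\lambda'$ vary in $(\mu_k,\lambda]$. The equilibria form a precompact set for the uniform norm, and the condition $\sigma_k(q)=0$ passes to the limit. Hence a limit of equilibria of type $k$ can be zero only when $\lambda'\to\mu_k$. By \eqref{strict}, it must be zero in that case. By hyperbolicity and the implicit function theorem, the equilibria of type $k$ form a finite covering of $(\mu_k,\lambda]$. That is, they form finitely many disjoint graphs, all tending to $(\mu_k,0)$.

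The eigenvalue $\mu_k$ is simple by Proposition \ref{sturm}. Let $\varphi_k$ be its eigenfunction. By the Crandall--Rabinowitz theorem \cite{CR}, the nonzero equilibria near $(\mu_k,0)$ form two arcs $u=s\varphi_k+o(s)$, one with $s>0$ and one with $s<0$. They have type $k$ by continuity. Each arc lies in one graph, and near $\mu_k$ each graph lies in one arc. So there are exactly two graphs.
\end{proof}

For the connections we use topology instead of transversality, in the spirit of Mischaikow \cite{Mi}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Now $u_k^-=-u_k^+$. The Lyapunov function is
$$\E(v)=\int_\Omega\tfrac12|\nabla v|^2+\lambda\Phi(v^2),\qquad \Phi(s^2)=-\int_0^sf.$$
It is even, coercive and $C^2$ on $H^1(\Omega)$, and it satisfies the Palais--Smale condition. By \eqref{F}, $\Phi$ is strictly convex.

\medskip\noindent\emph{Step 1: the order of the energies.}
For $v\ne0$, the quotient $\E(tv)/t^2$ increases with $t>0$, starting from $\frac12\int(|\nabla v|^2-\lambda v^2)$. Hence the projection onto the span of $\varphi_0,\dots,\varphi_{n-1}$ is a homotopy equivalence from $\{\E<0\}$ to $\R^n\setminus\{0\}$. Also, $\{\E<0\}$ contains a small sphere of that span.

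Using the Krasnoselskii genus, define
$$e_j=\inf\{e<0:\operatorname{genus}\{\E\le e\}\ge j+1\},\qquad 0\le j<n.$$
These are negative critical values, and they are distinct because there are finitely many critical points \cite[Chapter 9]{Ra}. By part (i), they are the energies of the $n$ pairs $u_k^\pm$, in some order.

Let $u=u_k^+$ and $q=\lambda f(u)/u$. The convexity of $\Phi$ and the identity $\int|\nabla u|^2=\int qu^2$ give
$$\E(v)\ge\E(u)+\tfrac12\int_\Omega|\nabla v|^2-qv^2.$$
So the projection onto the first $k$ eigenfunctions of $-\Delta-q$ does not vanish on $\{\E<\E(u)\}$. This shows that $\E(u_k^+)\le e_k$. Both sides have the same sum over $k$, so $\E(u_k^\pm)=e_k$ for all $k$. Since the energy strictly decreases along nonconstant orbits, only the connections listed in the theorem are possible.

\medskip\noindent\emph{Step 2: the sublevel sets.}
We use homology with coefficients in $\mathbb Z_2$. Put $e_n=0$ and $\N_j=\{\E<e_{j+1}\}$. By Morse theory \cite[Chapter I]{Ch}, $H_*(\N_j,\N_{j-1})$ is concentrated in degree $j$. It has a basis $\theta_j^+,\theta_j^-$, given by the local unstable discs of $u_j^\pm$.

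The resulting augmented chain complex computes the reduced homology of $\N_{n-1}\simeq S^{n-1}$. Hence every differential has rank one. Its kernel is invariant under $v\mapsto-v$, so it is spanned by $\theta_j^++\theta_j^-$. Thus $\tilde H_j(\N_j)=\mathbb Z_2$, with generator $\theta_j^++\theta_j^-$. For $j<n-1$, the generator is represented by the boundary of the unstable disc of either of $u_{j+1}^\pm$. For $j=n-1$, it is represented by a small sphere in the strong unstable manifold of $0$.

\medskip\noindent\emph{Step 3: the connections.}
Let $W$ be the unstable manifold of $u_k^+$ or of $u_k^-$, or the strong unstable manifold of $0$ if $k=n$. We show, by descending induction on $j<k$, that $W$ contains a cycle generating $\tilde H_j(\N_j)$ and meets both stable manifolds $W^s(u_j^\pm)$. Step 2 provides the cycle for $j=k-1$.

Suppose that we have the cycle for $j$, and let $U^\pm=\N_j\setminus W^s(u_j^\mp)$. Take a small ball $B^\pm$ around $u_j^\pm$. An orbit that starts close enough to this hyperbolic equilibrium can leave $B^\pm$ only with energy below $e_j$. Since every orbit converges to an equilibrium, the sets $U^\pm$ are open and cover $\N_j$. Moreover, the semiflow carries any compact subset of $U^\pm$ into $\N_{j-1}\cup B^\pm$. A cycle in $U^\pm$ therefore has no $\theta_j^\mp$ component, and
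$$\tilde H_j(U^\pm)\longrightarrow\tilde H_j(\N_j)\quad\text{is the zero map.}$$
So our cycle lies in neither $U^+$ nor $U^-$. This means that $W$ meets both $W^s(u_j^+)$ and $W^s(u_j^-)$.

If $j\ge1$, it also follows that the Mayer--Vietoris map $\tilde H_j(\N_j)\to\tilde H_{j-1}(U^+\cap U^-)$ is injective. It produces a cycle in $W\cap U^+\cap U^-$ that is nontrivial in $U^+\cap U^-$. The semiflow carries this cycle, within $W\cap U^+\cap U^-$, into $\N_{j-1}$. It is nontrivial there because $\N_{j-1}\subset U^+\cap U^-$. This completes the induction.
\end{proof}

\begin{re}
The order $\eps^{-2}$ in Theorem \ref{main} is optimal. Let $\Omega=(0,L)\times(0,\eps/\sqrt d)^{d-1}$ and $\lambda>\pi^2d\,\eps^{-2}$. There is a monotone equilibrium that depends only on $y_1$ and has two nodal domains. Its one dimensional linearization has a negative eigenvalue, with eigenfunction $\phi(y_1)$. For large $L$, both $\phi$ and $\phi\cos(\pi x/L)$ are unstable directions, so the Morse index is at least $2$.
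\end{re}

\appendix

\section{Appendix: Proof of Proposition \ref{axis}}\label{appA}

\begin{proof}
Let $B=\Omega\cap\{|x-p|<4\}$. Choose a unit vector $a_p$, with $a_p\cdot\ii\ge0$, that minimizes $\|X-(X\cdot a)a\|_{L^2(B)}$. We drop the index $p$ from $Y,Z,\gamma,M$ and $\xi$. Comparison with $a=\ii$ and Lemma \ref{local}(i) give $|a_p-\ii|\le C\delta$. The first variation gives
\begin{equation}\label{orth}
\int_BYZ=0.
\end{equation}

Take orthonormal coordinates $(\xi,y)$ with origin $p\ii$ and first axis $a_p$. The set $D=\Omega\cap\{|\xi|<9\}$ is a $C\delta$-thin convex domain over $(-9,9)$, and it is contained in $\{|x-p|<10\}$. In the rest of the proof, $g$, $H$, $\bb$ and all averages refer to the sections of $D$. We apply Lemma \ref{geo} on $|\xi|\le8$, where $|H|\le C$ and $g$ is comparable to $|S(p)|$. In these coordinates,
\begin{equation}\label{ids}
Y=u_\xi,\qquad Z=\nabla_yu,\qquad \nabla_yY=Z_\xi,\qquad Y_\xi+\dv_yZ=-F.
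\end{equation}

\medskip\noindent\emph{The measure of the sections.}
Testing the equation with functions of $\xi$ gives $(g\ov Y)'=-g\ov F$. By \eqref{ids} and Lemma \ref{geo}(ii),
$$|H\ov Y|=\big|\ov{\dv_yZ}+\ov{Y_\xi}-\ov Y\,'\big|\le C|\nabla Z|_\xi.$$
Let $H_*=\operatorname{ess\,sup}_{|\xi|<6}|H|$. Since $H$ is monotone, $|H|\ge H_*$ almost everywhere on one of the intervals $(-8,-6)$ and $(6,8)$. On each of them $\int g\ov Y^2\ge cM^2$, by Lemmas \ref{local}(i) and \ref{geo}(ii). Therefore
\begin{equation}\label{Hstar}
H_*M\le C\gamma.
\end{equation}

\medskip\noindent\emph{The centroids.}
Put $\omega=(y-\bb)(Y-\ov Y)$. Testing the equation with the components of $(y-\bb(\xi))\phi(\xi)$ gives
$$\ov Z-\bb'\,\ov Y=\ov\omega\,'+H\ov\omega+\ov{(y-\bb)F}.$$
We have $\ov{\omega_\xi}=\ov{(y-\bb)Y_\xi}$, because $y-\bb$ and $Y-\ov Y$ have zero average. By \eqref{ids} and the Poincar\'e inequality,
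$$|\ov\omega|\le C\delta^2|\nabla Z|_\xi,\qquad |\nabla_y\omega|_\xi\le C\delta|\nabla Z|_\xi.$$
Lemma \ref{geo}(ii), applied to $\omega$, now yields
$$\ov Z-\bb'\,\ov Y=-\ov{(y-\bb)\dv_yZ}+O(\delta^2|\nabla Z|_\xi)=O(\delta|\nabla Z|_\xi).$$
By Lemma \ref{geo}(iii), there is a constant vector $\tau$, with $|\tau|\le C\delta$, such that $|\bb'-\tau|\le C\delta H_*$ on $(-6,6)$. Using the Poincar\'e inequality on the sections once more, and then \eqref{Hstar}, we obtain
$$\|Z-\tau Y\|_{L^2(B)}\le C\delta\gamma+C\delta H_*M\le C\delta\gamma.$$
By \eqref{orth}, $\|Z\|_{L^2(B)}\le\|Z-\tau Y\|_{L^2(B)}$. This proves \eqref{ax1}.

\medskip\noindent\emph{The linearized equation.}
Since $f'(u)Y=F_\xi$,
$$\Q(Y,\chi\circ\xi)=\int g\big(\ov{Y_\xi}\,\chi'-\ov{F_\xi}\,\chi\big)\,d\xi.$$
Here $\ov{Y_\xi}=-\ov F+O(|\nabla Z|_\xi)$ by \eqref{ids}, and $\ov{F_\xi}=\ov F\,'+O(|Z|_\xi)$ by Lemma \ref{geo}(ii). By \eqref{ax1}, the two remainders contribute at most $C\gamma|S(p)|^{1/2}\|\chi\|_{C^1}$. The main term is
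$$-\int g(\ov F\chi)'\,d\xi=\int gH\ov F\chi\,d\xi=O\big(H_*M|S(p)|^{1/2}\|\chi\|_{C^0}\big).$$
Estimate \eqref{ax2} follows from \eqref{Hstar}.
\end{proof}

\section{Appendix: A channel which is not convex}\label{appB}

A tilted part of $Q_\eps$ is slightly narrower than a horizontal part. It therefore acts as a neck, which traps a transition layer by the mechanism of Kohn and Sternberg \cite{KS}.

\begin{proof}[Proof of Proposition \ref{example}]
Take $\kappa$ with $\kappa(0)=0$ and $0\le\kappa'\le1$, such that $\kappa'=1$ for $|x|\le1/8$ and $\kappa'=0$ for $|x|\ge1/4$. Let $W(s)=(1-s^2)^2/4$ and $T=\frac{2\sqrt2}3\sqrt\lambda$. With $U(x,t)=u(x,\eps(\kappa(x)+t))$, the energy divided by $\eps$ is
$$J(u)=\int_0^1\!\!\int_{-1}^1\tfrac12(U_x-\kappa'U_t)^2+\tfrac1{2\eps^2}U_t^2+\lambda W(U)\,dx\,dt.$$
The two gradient terms add up to at least $U_x^2/(2+2\eps^2\kappa'^2)$.

The function $\tanh\big(\sqrt{\lambda/2}\,(x+\eps y)/\sqrt{1+\eps^2}\big)$ is a layer placed across the tilted part. Its mean over $Q_\eps$ tends to $0$. If $\lambda\ge C|\log\eps|^2$ with $C$ large, it satisfies
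\begin{equation}\label{upper}
J\le T(1+\eps^2)^{-1/2}+Ce^{-c\sqrt\lambda}\le T(1-\eps^2/3).
\end{equation}
Let $u$ minimize $J$ among the functions with $|u|\le1$ and mean in $[-1/2,1/2]$. Then $u$ satisfies \eqref{upper}.

Suppose that the mean of $u$ is $\pm1/2$ along a sequence with $\eps\to0$. For all $t,t'$,
$$\|U(\cdot,t)-U(\cdot,t')\|_{L^2}^2\le C\eps^2\sqrt\lambda\longrightarrow0.$$
For some $t$, the one dimensional energy $\int(\frac12U_x^2+\lambda W(U))\,dx$ is at most $(1+\eps^2)T$. By \cite{Mo}, a subsequence of these slices converges in $L^1$ to a function with values $\pm1$ and at most one jump. All slices then converge to it, uniformly in $t$. Its mean forces a jump at $x=1/2$ or $x=-1/2$, where $\kappa'=0$.

On a fixed interval, any function sufficiently close in $L^1$ to such a step has one dimensional energy at least $T-Ce^{-c\sqrt\lambda}$ \cite[Proposition 2.1]{Gt}. Apply this to the slices on $(1/4,1)$ or $(-1,-1/4)$. We obtain $J(u)\ge T-Ce^{-c\sqrt\lambda}$, which contradicts \eqref{upper}.

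So the mean of $u$ lies in $(-1/2,1/2)$ for small $\eps$. Truncation at $\pm1$ does not increase $J$, and hence $u$ is a local minimizer in $H^1(Q_\eps)$. It is not constant, because the admissible constants have energy at least $c\lambda$.
\end{proof}

\end{document}
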